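\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mv}[1]{\xrightarrow{\mathrm{#1}}}

\title[Relations for non-orientable surfaces]{Moves and relations for pants decompositions of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papadopoulos and Penner showed that four elementary moves connect any two pants decompositions of a possibly non-orientable surface. We give a complete minimal set of relations among these moves. That is, we attach explicit 2-cells to the pants graph and prove that the result is simply connected, which solves a problem left open by Stukow and Szepietowski. One of the relations is a decagon supported in genus three. It follows from the others in every genus at least five, but not in genus three or four. We also determine which moves are needed on each non-orientable surface; in even genus, two of the four suffice.
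\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The combinatorics of pants decompositions of an orientable surface rests on two theorems. The first, due to Hatcher and Thurston \cite{HT}, says that two elementary moves connect all pants decompositions. The second, due to Hatcher and to Hatcher, Lochak and Schneps \cite{Hatcher,HLS}, lists the relations among these moves; see \cite{BK,BP} for other approaches. Papadopoulos and Penner \cite{PP} extended the first theorem to non-orientable surfaces by introducing two more moves. The purpose of this paper is to extend the second.

We shall see that every relation follows from the classical ones, from the commutation of moves with disjoint supports, and from four further relations. These are a triangle on the Klein bottle with one hole, a hexagon on the projective plane with three holes, a heptagon on the Klein bottle with two holes, and a decagon on the non-orientable surface of genus three with one hole. On the closed surface of genus three, a pentagon replaces the decagon. No member of this list can be discarded.

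We shall also see that the decagon behaves unlike the other relations. The others all live on subsurfaces whose Teichm\"uller space has real dimension at most four, in agreement with Grothendieck's two-level principle \cite{Gr}, whereas the decagon requires dimension five. It turns out to be indispensable in genus three and four, and superfluous from genus five on. The two-level principle for pants decompositions therefore fails in exactly these two genera.

The closest earlier work is that of Stukow and Szepietowski \cite{SS}, who computed the automorphism group of the pants graph of a non-orientable surface. They found a hexagon, a heptagon and a pentagon on the surfaces named above, and we claim no novelty for these cycles. They proved simple connectivity for one surface, the closed one of genus three. They expected their cycles to be important in general, and left open the determination of a full list of 2-cells. With Szmelter-Tomczuk, they later showed that the pants graph is quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{SSS}.

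Our proof uses the complex of curves in place of the Morse theory of \cite{HT,Hatcher}. Induction over this complex is a standard device; see Ivanov \cite{Ivanov} and, for presentations of non-orientable mapping class groups, Szepietowski \cite{Sz}. To treat the small surfaces, where the complex of curves is not simply connected, we adapt the analysis of filling in a puncture given in the orientable case by Harer \cite{Harer}, by Kent, Leininger and Schleimer \cite{KLS}, and by Hatcher and Vogtmann \cite{HV}.

Here is the plan of the paper. Section \ref{s:back} describes the relations and states our three main results. Section \ref{s:shadow} compares loops of pants decompositions with loops of curves. Sections \ref{s:small} and \ref{s:three} analyze the small surfaces, and Section \ref{s:main} proves simple connectivity. Section \ref{s:moves} determines the necessary moves, Section \ref{s:dec} studies the decagon, and Section \ref{s:app} draws some consequences. The argument for filling in a puncture, which stays close to the classical one, is given in Appendix \ref{app}.

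\section{Background and Statements of Results}\label{s:back}

Let $S$ be a connected surface of negative Euler characteristic, either the orientable surface $F_{g,r}$ or the non-orientable surface $N_{g,r}$, of genus $g$ with $r\geq0$ holes. It makes no difference to pants decompositions whether the holes are boundary components or punctures, and we take them to be punctures. The Teichm\"uller space of $S$ has dimension $d(S)=-3\chi(S)-r$.

A \emph{curve} is the isotopy class of an embedded circle which bounds neither a disk with at most one puncture nor a M\"obius band. It may be 1-sided or 2-sided. A \emph{multicurve} is a set of distinct disjoint curves, and the non-empty multicurves are the simplices of the \emph{complex of curves} $C(S)$. We regard the complement $S_\sigma$ of a multicurve $\sigma$ as a punctured surface, in which each 1-sided curve of $\sigma$ gives one puncture and each 2-sided curve gives two. Its components are called \emph{pieces} of $S$. If $\sigma\neq\emptyset$, each piece $G$ has $d(G)<d(S)$, and the link of $\sigma$ is the join of the complexes $C(G)$. A multicurve is a \emph{pants decomposition} if all its pieces are copies of $F_{0,3}$.

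Two pants decompositions $\cP,\cQ$ differ by an \emph{elementary move} if exactly one component of $S_{\cP\cap\cQ}$, the \emph{support}, is not a pair of pants, and one of the following occurs in it.
\begin{itemize}
\item[I.] In $F_{1,1}$, two curves meeting once are exchanged.
\item[II.] In $F_{0,4}$, two curves meeting twice are exchanged.
\item[III.] In $N_{1,2}$, two 1-sided curves are exchanged.
\item[IV.] In $N_{2,1}$, a 2-sided curve is exchanged with a pair of disjoint 1-sided curves.
\end{itemize}
The \emph{pants graph} $\Gamma(S)$ has the pants decompositions as vertices and the moves as edges. The decompositions containing $\sigma$ span a subgraph $\Gamma(S)_\sigma$, which is the Cartesian product of the pants graphs of the components of $S_\sigma$. A path in $\Gamma(S)_\sigma$ is said to \emph{fix} $\sigma$.

We use the following known descriptions \cite{Sch}, \cite[\S5]{PP}, \cite[\S3]{SS}. The complex $C(N_{1,2})$ consists of two points, both 1-sided curves, and $\Gamma(N_{1,2})$ is an edge. The complex $C(N_{2,1})$ is the disjoint union of a point, which is the unique 2-sided curve, and a simplicial line formed by the 1-sided curves. The graph $\Gamma(N_{2,1})$ consists of a line of Moves III together with one more vertex, joined to each vertex of the line by a Move IV.

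Two conventions will let us describe the relations without pictures. First, if $s$ is an embedded arc joining two different punctures, then $\hat s$ denotes the boundary of a regular neighborhood of $s$. The same notation applies to an arc joining a puncture to a 1-sided curve, after cutting along that curve. In $F_{0,4}$, the curves $\hat s,\hat s'$ differ by a Move II if $s,s'$ share exactly one endpoint and are otherwise disjoint. So do $\hat s$ and any curve crossing $s$ exactly once.

Second, to \emph{blow up} a point is to replace it by the circle of tangent lines at that point. This \emph{exceptional curve} is the core of a cross cap. A smooth circle through the point lifts to a circle crossing the exceptional curve once, and its sidedness changes. Circles which meet only at that point, and transversely, have disjoint lifts.

Here are the relations. The orientable ones are those of \cite{Hatcher,HLS}.

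\smallskip\noindent
\textbf{(R1), (R2), (R3) Triangles.} These are the cycles of length three in $\Gamma(F_{1,1})$, $\Gamma(F_{0,4})$ and $\Gamma(N_{2,1})$, respectively.

\smallskip\noindent
\textbf{(R4) Squares.} Two moves supported in different components of some $S_\sigma$ commute.

\smallskip\noindent
\textbf{(R5) The pentagon in $F_{0,5}$.} Place the punctures on a circle, dividing it into consecutive arcs $s_1,\dots,s_5$. The cycle is
\[
\{\hat s_1,\hat s_3\},\ \{\hat s_1,\hat s_4\},\ \{\hat s_2,\hat s_4\},\ \{\hat s_2,\hat s_5\},\ \{\hat s_3,\hat s_5\}.
\]

\smallskip\noindent
\textbf{(R6) The hexagon in $F_{1,2}$.} Puncture $\R^2/\Z^2$ at $(\frac14,\frac14)$ and $(\frac34,\frac34)$. Let $a_1,a_2,a_3,e$ be the circles $y=0$, $x=0$, $y=\frac12$, $x=\frac12$. Let $s,s'$ be the segments from $(\frac14,\frac14)$ to $(\frac34,\frac34)$ and to $(\frac34,-\frac14)$. The cycle is
\begin{multline*}
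\{a_1,a_3\}\mv{II}\{a_1,\hat s\}\mv{I}\{a_2,\hat s\}\mv{II}\{a_2,e\}\\
\mv{II}\{a_2,\hat s'\}\mv{I}\{a_3,\hat s'\}\mv{II}\{a_1,a_3\}.
\end{multline*}

\smallskip\noindent
\textbf{(R7) The hexagon in $N_{1,3}$.} Place the punctures on a line in the projective plane, dividing it into arcs $s_1,s_2,s_3$. Let $\ell_i$ be another line, passing through an interior point of $s_i$. The $\ell_i$ are distinct curves, since their intersection numbers mod $2$ with the $s_j$ differ. The cycle is
\begin{multline*}
\{\ell_1,\hat s_2\}\mv{III}\{\ell_3,\hat s_2\}\mv{II}\{\ell_3,\hat s_1\}\mv{III}\{\ell_2,\hat s_1\}\\
\mv{II}\{\ell_2,\hat s_3\}\mv{III}\{\ell_1,\hat s_3\}\mv{II}\{\ell_1,\hat s_2\}.
\end{multline*}

\smallskip\noindent
\textbf{(R8) The heptagon in $N_{2,2}$.} Take three non-collinear points $o,p,q$ in the projective plane. Blow up $o$, with exceptional curve $m$, and make $p,q$ punctures. Let $s,s'$ be the two segments from $p$ to $q$, and let $u$ be a segment from $q$ to $o$. Let $a,a'$ be the lifts of lines through $o$ crossing $s'$ and $s$, respectively. Let $\ell,\ell'$ be lines missing the closed segment $u$ and crossing $s'$ and $s$, respectively. The cycle is
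\begin{multline*}
\{a,a'\}\mv{II}\{a,\hat s\}\mv{IV}\{m,\ell,\hat s\}\mv{II}\{m,\ell,\hat u\}\mv{III}\{m,\ell',\hat u\}\\
\mv{II}\{m,\ell',\hat s'\}\mv{IV}\{a',\hat s'\}\mv{II}\{a,a'\}.
\end{multline*}
To check the moves, note that cutting along $a$, or along $m$ and $\ell$, gives $F_{0,4}$. The curve $\hat s$ bounds a copy of $N_{2,1}$ containing $a,m,\ell$, and $\hat u$ bounds a copy of $N_{1,2}$ containing $\ell\neq\ell'$. The primed curves behave symmetrically.

\smallskip\noindent
\textbf{(R9) The decagon in $N_{3,1}$.} Blow up $\R^2/\Z^2$ at the origin, with exceptional curve $c$, and puncture it at $p=(\frac14,\frac14)$. Let $a,a',e,e'$ be the circles $y=\frac12$, $x=\frac12$, $y=\frac18$, $x=\frac18$. Let $b,b',b''$ be the lifts of $y=0$, $x=0$, $x+y=0$; they are disjoint and 1-sided. Let $t,k,k'$ be the segments from $p$ to $(0,0)$, $(\frac14,0)$, $(0,\frac14)$, which end on $c,b,b'$, respectively. The cycle is
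\begin{align*}
\{c,\hat t,a\}&\mv{II}\{c,e,a\}\mv{III}\{b,e,a\}\mv{II}\{b,\hat k,a\}\\
&\mv{IV}\{b,b',b'',\hat k\}\mv{II}\{b,b',b'',\hat k'\}\mv{IV}\{b',\hat k',a'\}\\
&\mv{II}\{b',e',a'\}\mv{III}\{c,e',a'\}\mv{II}\{c,\hat t,a'\}\mv{I}\{c,\hat t,a\}.
\end{align*}
Here cutting along $\{c,a\}$, $\{b,a\}$ or $\{b,b',b''\}$ gives $F_{0,4}$, and each of $t,k$ crosses $e$ once. The curves $a,e$ bound a copy of $N_{1,2}$ containing $c$ and $b$, which are distinct because $a'$ misses $c$ and meets $b$ once. The curve $\hat k$ bounds a copy of $N_{2,1}$ containing $a,b',b''$, and $\hat t$ bounds a copy of $F_{1,1}$ containing $a,a'$. The remaining moves follow by exchanging $x$ and $y$.

\smallskip\noindent
\textbf{(R10) The pentagon in $N_{3,0}$.} In the preceding model without the puncture, the cycle is
\[
\{c,a\}\mv{III}\{b,a\}\mv{IV}\{b,b',b''\}\mv{IV}\{b',a'\}\mv{III}\{c,a'\}\mv{I}\{c,a\}.
\]

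\smallskip
A model cycle is transported to $S$ by any homeomorphism of the model onto a piece of $S$, the rest of $S$ carrying a fixed pants decomposition. The \emph{pants complex} $X(S)$ is obtained from $\Gamma(S)$ by attaching a 2-cell along each cycle of type (R1)--(R10). Since proper pieces have punctures, (R10) occurs only for $S=N_{3,0}$. Let $X'(S)\subseteq X(S)$ be the complex in which only (R1)--(R8) are used.

\begin{theorem}[Generalized Hatcher--Lochak--Schneps]\label{t:main}
For every surface $S=F_{g,r}$ or $S=N_{g,r}$ of negative Euler characteristic, $X(S)$ is connected and simply connected. This statement becomes false if any one of the families \textup{(R1)--(R10)} is omitted.
\end{theorem}

\begin{theorem}[The role of the decagon]\label{t:dec}
Let $S=N_{g,r}$ with $\chi(S)<0$. The group $\pi_1(X'(S))$
\begin{enumerate}
\item is free of countably infinite rank if $g=3$;
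\item maps onto a free group of rank two if $g=4$;
\item is trivial for all other $g$.
\end{enumerate}
\end{theorem}

All four moves are needed in a list that is to serve for all surfaces at once. For an individual surface, the connectivity theorem of \cite{PP} can be sharpened.

\begin{theorem}[Minimal sets of moves]\label{t:moves}
Let $S=N_{g,r}$ with $\chi(S)<0$. A subset of the four types of moves connects all pants decompositions of $S$ if and only if it contains Move \textup{II} when $g+r\geq4$, Move \textup{III} when $g$ is odd, and Move \textup{IV} when $g\geq2$.
\end{theorem}

Besides standard topology and the descriptions of $N_{1,2}$ and $N_{2,1}$ above, we rely on two published theorems.

\begin{theorem}[\cite{Hatcher}, {\cite[Theorem 2]{HLS}}]\label{t:H}
If $S$ is orientable, then $X(S)$ is connected and simply connected.
\end{theorem}

\begin{theorem}[Ivanov \cite{Ivanov}; see also \cite{Sz}]\label{t:I}
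The complex $C(N_{g,0})$ is connected for $g\geq3$ and simply connected for $g\geq4$.
\end{theorem}

\section{Pants Decompositions and the Complex of Curves}\label{s:shadow}

Call a full subcomplex $L\subseteq C(S)$ \emph{ample} if every edge of $\Gamma(S)$ fixes a vertex of $L$. The whole complex $C(S)$ is ample unless $S$ is itself the support of a move. If $L$ is ample, every edge loop in $\Gamma(S)$ can be written as $\gamma=\gamma_1\cdots\gamma_n$, where $\gamma_i$ is a possibly constant path fixing a vertex $c_i$ of $L$. Cyclically consecutive $c_i$ lie in a common pants decomposition, so they are equal or adjacent. We call the loop $(c_1,\dots,c_n)$ in $L$ a \emph{shadow} of $\gamma$. The next lemma is a form of the usual nerve argument.

\begin{lemma}\label{l:shadow}
Let $L\subseteq C(S)$ be non-empty and ample.
\begin{enumerate}
\item There is a map $\rho:\Gamma(S)\to L$ taking each edge loop to a loop freely homotopic to all of its shadows. In particular, a loop fixing a vertex of $L$ has null-homotopic image.
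\item Let $Y$ be a 2-complex with 1-skeleton $\Gamma(S)$. Suppose that $\Gamma(S)_\sigma$ is connected for each simplex $\sigma$ of $L$, and that every loop fixing a vertex of $L$ is null-homotopic in $Y$. Then there is a map $\theta$ from the 2-skeleton of $L$ to $Y$ taking every shadow of an edge loop $\gamma$ to a loop freely homotopic to $\gamma$. If $L$ is connected, then so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send $\cP$ to the barycenter of the simplex $\cP\cap L$, and send an edge $\cP\cQ$ to the broken segment through the barycenter of $\cP\cap\cQ\cap L$. Then $\rho(\gamma_i)$ lies in the star of $c_i$, so it is homotopic rel endpoints to the broken segment through $c_i$. The resulting path from $c_i$ to $c_{i+1}$ lies in a simplex, where it can be straightened.

(2) For each vertex $c$ of $L$, choose a pants decomposition $\theta(c)$ containing $c$. For each edge $\{c,c'\}$, choose $\cQ\supseteq\{c,c'\}$. Send the edge to a path which runs from $\theta(c)$ to $\cQ$ fixing $c$, and then from $\cQ$ to $\theta(c')$ fixing $c'$. By hypothesis, the homotopy class of this path in $Y$ does not depend on the choice of its two halves. Nor does it depend on $\cQ$, since any two choices are joined by a path fixing both curves. We may therefore use the same $\cQ$ for the three sides of a triangle, so $\theta$ extends over triangles.

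Given $\gamma=\gamma_1\cdots\gamma_n$, use the endpoint $\cQ_i$ of $\gamma_i$ for the pair $c_i,c_{i+1}$; if $c_i=c_{i+1}$, this only inserts a null-homotopic loop. The part of the resulting loop from $\cQ_{i-1}$ to $\cQ_i$ fixes $c_i$, and hence is homotopic to $\gamma_i$. Finally, every pants decomposition is joined to some $\theta(c)$, which gives the assertion on connectivity.
\end{proof}

Now let $S^+$ be non-orientable with $\chi(S^+)<0$, and let $S=S^+-\{p\}$. Denote by $A$ the set of curves $\hat s$, where $s$ is an arc from $p$ to another puncture; it is empty if $S^+$ is closed. Let $L_p\subseteq C(S)$ be the full subcomplex on the remaining curves. In $S^+$, such a curve either is still a curve or bounds a M\"obius band, in which case we replace it by the core of the band. This defines a simplicial map $f:L_p\to C(S^+)$.

\begin{proposition}\label{p:fill}
For every subcomplex $K\subseteq C(S^+)$, the map $f:f^{-1}(K)\to K$ is a homotopy equivalence. Moreover, extending $f$ by the identity on the discrete set $A$ gives a homotopy equivalence from $C(S)$ to the join $A*C(S^+)$.
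\end{proposition}

The proof is given in Appendix \ref{app}.

\begin{corollary}\label{c:sc}
If $S$ is non-orientable and is not one of $N_{1,2}$, $N_{2,1}$, $N_{3,0}$, $N_{1,3}$, $N_{2,2}$, $N_{3,1}$, then $C(S)$ is connected and simply connected.
\end{corollary}

\begin{proof}
The join of a non-empty set with a non-empty complex is connected, and its join with a connected complex is simply connected. For $g=1,2$, start from $N_{1,2}$ or $N_{2,1}$ and add punctures one at a time. For $g\geq3$, start from $C(N_{g,1})\simeq C(N_{g,0})$ and Theorem \ref{t:I}.
\end{proof}

\begin{corollary}\label{c:closed}
Let $S=N_{3,r}$, and let $C^0(S)\subseteq C(S)$ be spanned by the curves which do not bound a disk in $N_{3,0}$. Filling in all the punctures gives a homotopy equivalence $C^0(S)\to C(N_{3,0})$. If $r\leq1$, then $C^0(S)=C(S)$.
\end{corollary}

\begin{proof}
We have $C^0(S)=f^{-1}(C^0(S^+))$, so the first claim follows by induction on $r$. The second is immediate from the definition of a curve.
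\end{proof}

\section{The Surfaces $N_{1,3}$ and $N_{2,2}$}\label{s:small}

We keep the notation $S$, $S^+$, $p$, $A$. The following proof uses a method of Putman \cite{Putman}.

\begin{lemma}\label{l:arcs}
Suppose that disjoint arcs $\alpha_1,\dots,\alpha_n$ with endpoints at the punctures cut $S^+$ into a single unpunctured polygon. Join $\hat s,\hat s'\in A$ by an edge if $s,s'$ can be chosen with disjoint interiors so that $s\cup s'$ is isotopic in $S^+$ to some $\alpha_i$. The resulting graph on $A$ is connected.
\end{lemma}

\begin{proof}
Place $p$ at the center of the polygon. The radii from $p$ to the corners define a subset $A_0\subseteq A$. It spans a connected subgraph, because consecutive radii are joined by an edge.

The group $\pi_1(S^+,p)$ acts on the graph by pushing $p$. Any two arcs from $p$ to the same puncture are related by an ambient isotopy of $S^+$ which is allowed to move $p$, since both can be shrunk toward that puncture. Hence every orbit meets $A_0$.

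The group is generated by loops $g_1,\dots,g_n$, where $g_i$ runs out along a radius, crosses $\alpha_i$ near an endpoint, and returns along a radius. Pushing $p$ along $g_i$ carries the first radius to the second, so $g_iA_0$ meets $A_0$. Thus each generator preserves the component of $A_0$, and this component is the whole graph.
\end{proof}

\begin{proposition}\label{p:small}
Let $S=N_{1,3}$, respectively $S=N_{2,2}$. Then $C(S)$ is connected. The shadows of the cycles \textup{(R7)}, respectively \textup{(R8)}, are not null-homotopic, and they normally generate $\pi_1(C(S))$.
\end{proposition}

\begin{proof}
Fill in a puncture $p$, so that $S^+$ is $N_{1,2}$ or $N_{2,1}$. In both cases $C(S^+)$ has two components, each contractible. Collapsing them and using Proposition \ref{p:fill}, we obtain a homotopy equivalence from $C(S)$ to the graph $\Theta$ with two vertices and with one edge between them for each element of $A$.

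The hexagon has the shadow $(\hat s_2,\ell_3,\hat s_1,\ell_2,\hat s_3,\ell_1)$. Take $p$ to be the common endpoint of $s_1$ and $s_2$. Then $f$ sends $\ell_2,\hat s_3,\ell_1$ to the core of the M\"obius band complementary to $s_3$, and it sends $\ell_3$ to the other curve of $S^+$. So the shadow maps to the circle in $\Theta$ formed by the two distinct edges $\hat s_1,\hat s_2$.

The heptagon has the shadow $(a,\hat s,m,\hat s',a')$. Here $f(a)=f(a')$ is the 2-sided curve of $S^+$, while $f(m)$ is 1-sided. So the shadow maps to the circle formed by the edges $\hat s,\hat s'$. These are distinct, since $a$ misses $s$ and meets $s'$ once.

We now apply Lemma \ref{l:arcs} with $n=2$. In $N_{1,2}$, take the two segments of the projective line through the punctures. In $N_{2,1}$, take the two 1-sided loops given by the square with boundary word $\alpha_1^2\alpha_2^2$ and with vertex at the puncture.

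Consider two arcs defining an edge of the resulting graph on $A$. In the first case they form an embedded path through the three punctures, with $p$ in the middle. In the second they form a 1-sided circle through the two punctures. In either case the complement of a neighborhood of their union is a M\"obius band, so a homeomorphism of $S$ carries the model pair of arcs to the given pair. The corresponding circle in $\Theta$ is therefore the image of a shadow of (R7) or (R8). Since the graph on $A$ is connected, killing these circles makes all the edges of $\Theta$ homotopic to one another.
\end{proof}

\section{The Connected Sum of Three Projective Planes}\label{s:three}

Regard $N_{3,0}$ as $\R^2/\Z^2$ blown up at the origin, with exceptional curve $c$. A \emph{slope} is a primitive vector of $\Z^2$ up to sign, and two slopes are \emph{neighbors} if they form a basis. The Farey complex, whose simplices are the sets of pairwise neighboring slopes, is contractible, and its vertex links are lines. For a slope $v$, let $a_v$ be a straight circle of that slope missing the origin, and let $b_v$ be the lift of the one through the origin.

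The following description is known \cite{Sch,SS}; we include a short proof.

\begin{lemma}\label{l:N3}
The vertices of $C(N_{3,0})$ are $c$, the $a_v$ and the $b_v$. The $b_v$ span a copy of the Farey complex, and the only other simplices of positive dimension are the edges $\{c,a_v\}$ and $\{a_v,b_v\}$.
\end{lemma}

\begin{proof}
The listed curves are distinguished by their sidedness and by their homology classes in the torus. Cutting along $c$ gives $F_{1,1}$, whose curves are the $a_v$. Cutting along $a_v$ gives $N_{1,2}$, whose two curves must be $c$ and $b_v$. Cutting along $b_v$ gives $N_{2,1}$, whose 2-sided curve must be $a_v$. Its line of 1-sided curves contains the line formed by the $b_w$ with $w$ a neighbor of $v$, and so equals it. The complex described thus contains the link of each of its vertices. By Theorem \ref{t:I}, it is all of $C(N_{3,0})$.
\end{proof}

Take the free group on symbols $x_v$, one for each slope, and let $E$ be the subgroup generated by the elements $x_v^{-1}x_w$. It is free of countably infinite rank. Since the Farey complex is connected, $E$ is already generated by the $x_v^{-1}x_w$ with $v,w$ neighbors.

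By Lemma \ref{l:N3}, the complement of the open star of $c$ is contractible. Collapsing it leaves a graph with two vertices and one edge for each slope. This identifies $\pi_1(C(N_{3,0}))$ with $E$: the \emph{word} of a loop is the product of one factor $x_v^{-1}x_w$ for each passage $a_v,c,a_w$.

\begin{proposition}\label{p:three}
Let $S=N_{3,1}$, respectively $S=N_{3,0}$. Then $C(S)$ is connected, and the shadows of the cycles \textup{(R9)}, respectively \textup{(R10)}, normally generate $\pi_1(C(S))$.
\end{proposition}

\begin{proof}
By Corollary \ref{c:closed}, we may work in $C(N_{3,0})$. Both model cycles have the shadow $(c,a,b,b',a')$, whose word is $x_v^{-1}x_w$ for the two coordinate slopes. The group $GL_2(\Z)$ acts on the blown-up torus and is transitive on ordered pairs of neighbors. Each of its elements can be isotoped to fix the puncture, if there is one. We therefore obtain all the generators of $E$.
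\end{proof}

\section{Generalized Hatcher--Lochak--Schneps Theorem}\label{s:main}

We now prove Theorem \ref{t:main}, starting with connectivity and simple connectivity. The argument is by induction on $d(S)$. By Theorem \ref{t:H}, we may assume that $S$ is non-orientable. The complex $X(N_{1,2})$ is an edge, and $X(N_{2,1})$ is the cone on a line, so both are contractible. For every other non-orientable $S$, the complex $L=C(S)$ is ample.

Let $\sigma$ be a non-empty multicurve. By induction, $\Gamma(S)_\sigma$ is a product of connected graphs $\Gamma(G)$. Using the squares (R4), any loop in it is homotopic to a product of loops in the separate factors. Each of these is null-homotopic in $X(G)$ by induction, and hence in $X(S)$. Thus Lemma \ref{l:shadow}(2) applies with $Y=X(S)$.

By Corollary \ref{c:sc} and Propositions \ref{p:small} and \ref{p:three}, the complex $C(S)$ is connected, so $X(S)$ is connected. By the same results, the 2-skeleton of $C(S)$ becomes a simply connected complex $Z$ once disks are attached along shadows of the boundaries of the 2-cells of $X(S)$. The map $\theta$ sends these shadows to null-homotopic loops, so it extends to $Z$. Every edge loop in $X(S)$ is freely homotopic to the image of its shadow in $Z$, and is therefore null-homotopic.

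It remains to show that each family is needed on some surface. On $F_{1,1}$, $F_{0,4}$ and $N_{2,1}$, the triangles are the only 2-cells and the pants graph is not a tree. This settles (R1)--(R3).

On the model surface of one of (R5)--(R10), every 2-cell of any other family has a boundary which fixes a curve. The map $\rho$ of Lemma \ref{l:shadow}(1) extends over those cells, so it is enough to see that the model cycle has an essential shadow in $C(S)$. For (R7)--(R10), this was shown in Sections \ref{s:small} and \ref{s:three}. For (R5) and (R6), the complex $C(S)$ is a graph, and the shadows $(\hat s_1,\hat s_4,\hat s_2,\hat s_5,\hat s_3)$ and $(a_1,\hat s,a_2,\hat s',a_3)$ are embedded circles.

For (R4), take $S=F_{0,6}$, and let $L$ be spanned by the curves surrounding two punctures. Every move, triangle and pentagon fixes a vertex of $L$. So $L$ is ample, and $\rho$ extends over all the 2-cells except possibly the squares. Map $L$ to the complex $M$ whose simplices are the sets of disjoint pairs in $\{1,\dots,6\}$. Each edge of $M$ lies in exactly one triangle, so $M$ deformation retracts to the graph joining the center of each triangle to its three vertices. There is a square, fixing a curve that separates $123$ from $456$, whose shadow maps to $(12,45,13,46)$. This becomes an embedded circle of length eight in that graph, so it is essential. This completes the proof of Theorem \ref{t:main}.\qed

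\section{Minimal Sets of Moves}\label{s:moves}

In this section $S=N_{g,r}$.

\begin{lemma}\label{l:noI}
Moves \textup{II}, \textup{III} and \textup{IV} connect all pants decompositions of $S$.
\end{lemma}

\begin{proof}
We use induction on $d(S)$. Since $\Gamma(S)$ is connected, it suffices to replace a given Move I by other moves. If $S=N_{3,0}$, use the other four sides of a pentagon (R10).

Otherwise the support is bounded by a separating curve $z$, whose other side $G$ is non-orientable. Choose a 1-sided curve $c$ in $G$, and a pants decomposition of $G$ containing $c$ in which $c$ and $z$ border the same pair of pants. By induction, we can reach this decomposition of $G$ without Moves I, and the moves used commute with the given one. After they are performed, the support, this pair of pants, $z$ and $c$ together form a piece $N_{3,1}$. In it the given move is, up to homeomorphism, the last side of (R9), with $z=\hat t$. Replace it by the other nine sides.
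\end{proof}

\begin{lemma}\label{l:noIII}
If $g$ is even, every Move \textup{III} is a composition of Moves \textup{II} and \textup{IV}.
\end{lemma}

\begin{proof}
Let the move join $\cP$ to $\cQ$ with support $G$, and put $\sigma=\cP\cap\cQ$. Counting the boundary components of the $g+r-2$ pairs of pants shows that the number of 1-sided curves in $\cP$ is congruent to $g$ mod $2$. So $\sigma$ contains a 1-sided curve $m$. If $m$ borders $G$, then $G\cup m$ is a piece $N_{2,1}$, and a triangle (R3) replaces the move by two Moves IV.

Otherwise, choose a shortest chain $G,\Pi_1,\dots,\Pi_n$ of successively adjacent components of $S_\sigma$ such that $m$ borders $\Pi_n$. If $n\geq2$, a Move II on a curve between $\Pi_{n-1}$ and $\Pi_n$ shortens the chain, and it commutes with the given move. We may thus assume that $n=1$. Let $z$ be a curve between $G$ and $\Pi_1$. Deleting $z$ and $m$ from $\sigma$ produces a piece $N_{2,2}$. In it the given move is, up to homeomorphism, the Move III of (R8), with $z=\hat u$. The other six sides are Moves II and IV.
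\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moves}]
Move II does not occur if $g+r=3$, and Move IV does not occur if $g=1$. Sufficiency therefore follows from the two lemmas.

If $g+r\geq4$, consider the curves of a pants decomposition which border two different pairs of pants. They form a non-empty set. Moves I, III and IV preserve this set, because their supports have Euler characteristic $-1$, but a Move II on one of its curves changes it. Hence Move II is needed.

If $g$ is odd, take a 1-sided curve with orientable complement. It is the only 1-sided curve in any pants decomposition containing it. It can be removed by a Move III and by no other move.

If $g\geq2$, there are pants decompositions with $g$ and with $g-2$ 1-sided curves, and only Move IV changes this number.
\end{proof}

\section{The Decagon}\label{s:dec}

This section proves Theorem \ref{t:dec}. For $g\leq2$ we have $X'(S)=X(S)$, and Theorem \ref{t:main} applies.

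Suppose that $g$ is $3$ or $4$. We give a \emph{label} to each curve which occurs in some Move I. If $g=3$, such a curve becomes some $a_v$ when the punctures are filled in, and its label is the slope $v$. If $g=4$, the classes in $H_1(N_{4,0};\Z/2)$ of self-intersection zero form a three-dimensional space, on which the intersection form has a one-dimensional radical. The quotient by the radical is a symplectic plane over $\Z/2$. The label is the class of the curve in this plane, which is one of its three non-zero vectors.

In both cases, two curves exchanged by a Move I have different labels, and disjoint labelled curves have the same label. The latter follows from Lemma \ref{l:N3} if $g=3$. If $g=4$, it holds because orthogonal non-zero vectors in the plane are equal.

Assign the element $x_v^{-1}x_w$ of the free group on the labels to a Move I which replaces a curve of label $v$ by one of label $w$. Assign $1$ to all other moves, and let $\varphi(\gamma)$ be the product along an edge path $\gamma$.

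This product is trivial on (R1)--(R8). On (R1) it telescopes. On (R6) it is trivial because $a_1$ and $a_3$ are disjoint. In a square, at most one of the two moves is a Move I, since a non-orientable surface containing two disjoint one-holed tori has genus at least five. The remaining relations contain no Move I. Hence $\varphi$ defines a homomorphism on $\pi_1(X'(S))$.

By Lemma \ref{l:noI}, any Move I can be completed to a based loop with no other Move I. So the image of $\varphi$ is $E$ if $g=3$. If $g=4$, it is the free group of rank two generated by the $x_v^{-1}x_w$ for the three labels. This proves part (2) of Theorem \ref{t:dec}. The next proposition gives part (1).

\begin{proposition}\label{p:g3}
For $S=N_{3,r}$ and any base vertex, the homomorphism $\varphi:\pi_1(X'(S))\to E$ is an isomorphism.
\end{proposition}

\begin{proof}
Only injectivity remains. Let $L=C^0(S)$, and consider images of curves under the map $L\to C(N_{3,0})$ of Corollary \ref{c:closed}.

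Let $\sigma=\cP\cap\cQ$ for an edge $\cP\cQ$. If every curve of $\sigma$ bounded a disk in $N_{3,0}$, some component of $S_\sigma$ would have genus three, which is impossible. So $L$ is ample. If every curve of $\sigma\cap L$ has image $c$, then $\sigma$ can be isotoped in $N_{3,0}$ into a M\"obius band around $c$. A component of $S_\sigma$ then contains a one-holed torus, so the edge is a Move I. Conversely, for a Move I with labels $v\neq w$, the image of a curve of $\sigma\cap L$ is equal or adjacent to both $a_v$ and $a_w$. By Lemma \ref{l:N3}, it is $c$.

Given an edge loop $\gamma$, build a shadow as follows. For each edge which is not a Move I, use a curve of $\sigma\cap L$ whose image is not $c$. For a Move I, use three terms: the old curve, a curve of $\sigma\cap L$, and the new curve. The image of this shadow in $C(N_{3,0})$ has word $\varphi(\gamma)$. So if $\varphi(\gamma)=1$, the shadow is null-homotopic in $L$ by Corollary \ref{c:closed}.

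Finally, cutting along a vertex of $L$ leaves only pieces $G$ which are orientable or of genus at most two. For these, $X'(G)=X(G)$ is simply connected. As in Section \ref{s:main}, Lemma \ref{l:shadow}(2) then applies with $Y=X'(S)$, and it shows that $\gamma$ is null-homotopic.
\end{proof}

From now on let $g\geq5$. Let $G$ be a non-orientable piece of genus three. A pants decomposition of the rest of $S$ determines a map $X'(G)\to X'(S)$. By the squares (R4), the free homotopy class of the image of a loop does not depend on this choice. Call $G$ \emph{negligible} if the image of every loop is null-homotopic. By Theorem \ref{t:main}, it suffices to prove that every piece $N_{3,1}$ is negligible.

Suppose that $H$ is a piece of $G$ and that both are non-orientable of genus three. Their closed surfaces, and hence their slopes, are then naturally identified, and the inclusion commutes with $\varphi$. By Proposition \ref{p:g3}, the map $\pi_1(X'(H))\to\pi_1(X'(G))$ is an isomorphism. Consequently,
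\begin{equation}\label{e:neg}
H\text{ is negligible if and only if }G\text{ is negligible.}
\end{equation}

The idea now is to follow these identifications around a closed chain of pieces. The slopes come back changed by a Dehn twist, and this kills $E$.

\begin{lemma}\label{l:g5}
The surface $S=N_{5,r}$ contains a non-separating 2-sided curve $z$ such that $S_z$ is negligible.
\end{lemma}

\begin{proof}
Obtain $S$ from the closed oriented surface $\Sigma$ of genus two by blowing up one point, with exceptional curve $c$, and deleting $r$ others. All circles below, and their thin neighborhoods, are chosen to avoid these $r+1$ points. We use the same letter for an oriented circle and for its class in $H_1(\Sigma;\Z)$.

Fix circles $z_0,z_1$ meeting once, with $\langle z_0,z_1\rangle=1$. Let $H_0$ be the piece of $S$ outside a neighborhood of $z_0\cup z_1$. It has genus three, and its slopes are the primitive vectors of $\{z_0,z_1\}^\perp$ up to sign. Let $v,v'$ be any two neighboring slopes of $H_0$. We shall prove that a loop in $\Gamma(H_0)$ with $\varphi=x_v^{-1}x_{v'}$ is null-homotopic in $X'(S)$. By Proposition \ref{p:g3} and Lemma \ref{l:noI}, this assertion depends neither on the loop nor on its base vertex. Since these elements generate $E$, it implies that $H_0$ is negligible, and then so is $S_{z_0}$ by \eqref{e:neg}.

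Choose signs so that $\langle v,v-v'\rangle=1$, and let $a$ be a circle in the class $v-v'$ disjoint from $z_0\cup z_1$. There is a circle $z_2$, disjoint from $a$ and meeting each of $z_0,z_1$ once, with
\[
z_2=z_0+z_1+a .
\]
Indeed, take a circle of class $z_0+z_1$ near $z_0\cup z_1$ which meets each of $z_0,z_1$ once. Form its band sum with a parallel copy of $a$ along an arc missing $z_0\cup z_1\cup a$. The arc may approach $a$ from either side, so the sign can be chosen as required.

With indices mod $3$, let $H_i$ be the piece outside a neighborhood of $z_i\cup z_{i+1}$, and let $G_i=S_{z_i}$. We obtain a closed chain of pieces of genus three,
\[
H_0\subset G_1\supset H_1\subset G_2\supset H_2\subset G_0\supset H_0,
\]
all containing $a$ and $c$. Up to sign, the slopes of $H_i$ are the primitive vectors of $\{z_i,z_{i+1}\}^\perp$, and those of $G_i$ are the primitive vectors of $z_i^\perp/\Z z_i$. The inclusions induce the natural projections.

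To control base points, let $K=\Gamma(S)_{\{a,c\}}$. The surface $S_{\{a,c\}}$ is orientable. By Theorem \ref{t:H}, the graph $K$ is connected and all its loops are null-homotopic in $X'(S)$. Paths in $K$ therefore identify the groups $\pi_1(X'(S),\cP)$, for $\cP\in K$, canonically with a single group $\pi$.

For a piece $G$ of the chain and a slope $w$ of $G$, define $\delta_G(w)\in\pi$ as follows. Take a loop in $\Gamma(G)$ with $\varphi=x_a^{-1}x_w$, based at a decomposition containing $a$ and $c$, and complete it by a fixed decomposition of the rest of $S$. The result does not depend on any of the three choices. For the loop, this is Proposition \ref{p:g3}. Two base vertices are joined by a path fixing $a$ and $c$, and this path has no Move I because $G_{\{a,c\}}$ is planar. Two completions give loops which are homotopic through squares, with the base point moving in $K$.

It follows that $\delta_H(w)=\delta_G(w)$ for each inclusion $H\subset G$ of the chain, since a loop chosen for $H$ may also be used for $G$. Now set
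\[
v_1=v+z_1,\qquad v_2=v_1-z_2=v-a-z_0,
\]
so that $v_2+z_0=v-a=v'$. We have $\langle v_1,z_2\rangle=\langle v,a\rangle+\langle z_1,z_0\rangle=0$. Hence $v_1$ is orthogonal to $z_1$ and $z_2$, and $v_2$ is orthogonal to $z_2$ and $z_0$. Passing through $G_1$, $G_2$ and $G_0$ in turn gives
\[
\delta_{H_0}(v)=\delta_{H_1}(v_1)=\delta_{H_2}(v_2)=\delta_{H_0}(v').
\]
The trivial element $\delta_{H_0}(v)^{-1}\delta_{H_0}(v')$ is represented by a loop in $\Gamma(H_0)$ with $\varphi=x_v^{-1}x_{v'}$, as required.
\end{proof}

To finish the proof of Theorem \ref{t:dec}, let $H$ be a piece $N_{3,1}$ of $S=N_{g,r}$ with $g\geq5$. It is bounded by a separating curve whose other side contains a one-holed torus or a one-holed Klein bottle. So $H$ lies in a non-orientable piece of genus five, and we may assume that $g=5$.

The other side now contains a non-separating 2-sided curve $z$, and $H$ is a piece of $S_z\cong N_{3,r+2}$. As the genus is odd, all non-separating 2-sided curves of $S$ have non-orientable complement, and hence they are all equivalent under homeomorphisms of $S$. By Lemma \ref{l:g5}, the piece $S_z$ is negligible, and by \eqref{e:neg} so is $H$. Thus every decagon is null-homotopic in $X'(S)$, and $X'(S)$ is simply connected by Theorem \ref{t:main}.\qed

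\section{Applications and Perspectives}\label{s:app}

Say that a loop in $\Gamma(S)$ has \emph{level at most two} if it fixes a possibly empty multicurve $\sigma$ such that the sum of $d(G)$ over the components $G$ of $S_\sigma$ is at most four. In the orientable case this means that at most two curves are allowed to vary.

\begin{corollary}[Two-level principle]
The loops of level at most two normally generate $\pi_1(\Gamma(S))$ if and only if $S$ is neither $N_{3,r}$ with $r\geq1$ nor $N_{4,r}$ with $r\geq0$.
\end{corollary}

\begin{proof}
Since $d(N_{3,0})=3$, we may assume that $S\neq N_{3,0}$. The cycles (R1)--(R8) have level at most two. Conversely, a piece $G$ with $d(G)\leq4$ is orientable or has genus at most two, so by Theorem \ref{t:main} every loop of level at most two is null-homotopic in $X'(S)$. The quotient of $\pi_1(\Gamma(S))$ by these loops is therefore $\pi_1(X'(S))$. Now apply Theorems \ref{t:H} and \ref{t:dec}.
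\end{proof}

The mapping class group acts on the simply connected complex $X(S)$ with finitely many orbits of cells. For non-orientable $S$, every automorphism of $\Gamma(S)$ is induced by a homeomorphism \cite{SS}, and hence extends to $X(S)$.

Some questions remain. We have not computed $\pi_1(X'(N_{4,r}))$. The minimality in Theorem \ref{t:main} concerns a list valid for all surfaces, and it is only for the decagon that we have decided on exactly which surfaces a relation is needed. It would also be natural to add twisting data to the pants decompositions and derive a non-orientable version of the Lego--Teichm\"uller game of \cite{BK}.

\appendix

\section{Filling in a puncture}\label{app}

We prove Proposition \ref{p:fill}. In the orientable case, the fibers of $f$ are trees \cite[Theorem 7.1]{KLS}. We show that this persists, by replacing 1-sided curves with the boundaries of their neighborhoods.

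By Quillen's lemma \cite[Proposition 1.6]{Quillen}, a map of posets is a homotopy equivalence if the preimage of each set $\{\sigma':\sigma'\geq\sigma\}$ is contractible. Apply this to the posets of simplices of $f^{-1}(K)$ and $K$. The preimage in question deformation retracts, by $\tau\mapsto\tau\cap f^{-1}(\sigma)$, onto
\[
T_\sigma=\{\tau: f(\tau)=\sigma\}.
\]
For the first assertion, it thus suffices to identify $T_\sigma$ with the poset of cells of a tree.

For a multicurve $\tau$, let $\tau^*$ be the system of 2-sided circles obtained by replacing each 1-sided curve with the boundary of a thin M\"obius neighborhood. It determines $\tau$. Disjoint isotopic essential circles cobound an annulus. Hence $\tau\in T_\sigma$ exactly when $\tau^*$ is isotopic in $S^+$ either to $\sigma^*$, or to $\sigma^*$ with one circle doubled and with $p$ between the two copies. Conversely, every system of circles in $S$ of one of these two kinds is $\tau^*$ for some $\tau\in T_\sigma$.

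Let $\nu$ be a union of disjoint annular neighborhoods of the circles of $\sigma^*$. Give $S^+$ a complete hyperbolic metric of finite area, and fix a lift $\tilde p$ of $p$ to the universal cover. The preimage of $\partial\nu$ divides the cover into \emph{regions}. The strips covering $\nu$ are the edges of a tree $T$, whose vertices are the other regions.

Given $\tau\in T_\sigma$, choose a compactly supported isotopy $h_t$ of $S^+$, starting at the identity, as follows. In the first case, require that $h_1(\tau^*)=\sigma^*$ and $h_1(p)\notin\nu$. In the second case, require that $h_1(\tau^*)$ be $\sigma^*$ with one circle replaced by the boundary of its annulus, which then contains $h_1(p)$. Lift the isotopy starting at the identity, and let $R(\tau)$ be the region containing $\tilde h_1(\tilde p)$.

This region depends only on $\tau$. Each lift of a circle of $\tau^*$ has two endpoints at infinity, and the lifts with given endpoints are finite in number and nested. For each ordered pair of endpoints, count the lifts which have $\tilde p$ on their left. These counts do not change when the circles and the point are carried along by a lifted isotopy. Any two different candidates for $R(\tau)$ are separated by a lift of a circle of $h_1(\tau^*)$, so the counts distinguish them.

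The map $R$ is onto, because a lifted isotopy can carry $\tilde p$ to any point. Suppose that $R(\tau)=R(\tau')$, with isotopies $h_t$ and $h'_t$. After a further isotopy supported in the projection of this region, we may assume that $\tilde h_1(\tilde p)=\tilde h'_1(\tilde p)$. Then $(h'_1)^{-1}h_1$ fixes $p$ and takes $\tau^*$ to $\tau'^*$. It is isotopic to the identity by an isotopy in which $p$ traces a null-homotopic loop. By the homotopy lifting property for evaluation at $p$, it is isotopic to the identity in $S$. So $\tau=\tau'$.

Deleting one or the other copy of a doubled circle gives the two regions adjacent to the corresponding strip. Hence $R$ is an isomorphism from $T_\sigma$ to the poset of cells of $T$, and the first assertion follows.

For the second assertion, note that two distinct curves of $A$ cannot be disjoint, since the twice-punctured disks they bound both contain $p$. So $C(S)$ is obtained from $L_p$ by attaching a cone on the link of each $\hat s\in A$. Collapsing $s$ to a puncture shows that $f$ maps this link isomorphically onto $C(S^+)$. Likewise, $A*C(S^+)$ is obtained from $C(S^+)$ by attaching one cone on $C(S^+)$ for each element of $A$. The extended map is a homotopy equivalence on $L_p$ and an isomorphism on each cone and on its base. By the gluing lemma, it is a homotopy equivalence.\qed

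\begin{thebibliography}{99}

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., On the Lego--Teichm\"uller game, \emph{Transform. Groups} \textbf{5} (2000), 207--244.

\bibitem{BP} S. Benvenuti and R. Piergallini, The complex of pant decompositions of a surface, \emph{Topology Appl.} \textbf{156} (2008), 399--419.

\bibitem{Gr} A. Grothendieck, Esquisse d'un programme, in \emph{Geometric Galois Actions}, London Math. Soc. Lecture Note Ser. \textbf{242}, Cambridge Univ. Press, 1997.

\bibitem{Harer} J. L. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, \emph{Invent. Math.} \textbf{84} (1986), 157--176.

\bibitem{Hatcher} A. Hatcher, Pants decompositions of surfaces, arXiv:math/9906084.

\bibitem{HLS} A. Hatcher, P. Lochak and L. Schneps, On the Teichm\"uller tower of mapping class groups, \emph{J. Reine Angew. Math.} \textbf{521} (2000), 1--24.

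\bibitem{HT} A. Hatcher and W. Thurston, A presentation for the mapping class group of a closed orientable surface, \emph{Topology} \textbf{19} (1980), 221--237.

\bibitem{HV} A. Hatcher and K. Vogtmann, Tethers and homology stability for surfaces, \emph{Algebr. Geom. Topol.} \textbf{17} (2017), 1871--1916.

\bibitem{Ivanov} N. V. Ivanov, Complexes of curves and the Teichm\"uller modular group, \emph{Russian Math. Surveys} \textbf{42} (1987), no. 3, 55--107.

\bibitem{KLS} R. P. Kent IV, C. J. Leininger and S. Schleimer, Trees and mapping class groups, \emph{J. Reine Angew. Math.} \textbf{637} (2009), 1--21.

\bibitem{PP} A. Papadopoulos and R. C. Penner, Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces, \emph{Asian J. Math.} \textbf{20} (2016), 157--182; arXiv:1309.0383.

\bibitem{Putman} A. Putman, A note on the connectivity of certain complexes associated to surfaces, \emph{Enseign. Math.} \textbf{54} (2008), 287--301.

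\bibitem{Quillen} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} \textbf{28} (1978), 101--128.

\bibitem{Sch} M. Scharlemann, The complex of curves on non-orientable surfaces, \emph{J. London Math. Soc.} (2) \textbf{25} (1982), 171--184.

\bibitem{SS} M. Stukow and B. Szepietowski, Automorphisms of the pants graph of a nonorientable surface, arXiv:2507.12613.

\bibitem{SSS} M. Stukow, B. Szepietowski and J. Szmelter-Tomczuk, The pants graph as a combinatorial model for the Teichm\"uller space of a non-orientable surface, arXiv:2607.15792.

\bibitem{Sz} B. Szepietowski, A presentation for the mapping class group of a non-orientable surface from the action on the complex of curves, \emph{Osaka J. Math.} \textbf{45} (2008), 283--326.

\end{thebibliography}
\end{document}
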